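# Nonlinear Stokes phenomena in differential equations of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $y^{(m)}=A(1/x,y)$, and more general equations, for every order $m$ and every single-valued $A$ that is nonlinear in $y$, with $A(0,0)=0$ and $\partial_yA(0,0)\neq0$. A solution that tends to zero along a ray is either holomorphic at infinity or has infinitely many singular points. Both edges of its sector of decay carry singular points, which we locate to within $O(\log|x|)$. If $A(0,\cdot)$ is nonlinear, or if $A$ is polynomial in $y$, we obtain nearly periodic arrays and locate them to within $o(1)$. The main tool is a Schottky-type inequality for holomorphic solutions.

## 1. Introduction

### 1.1. Previous results

Consider $y^{(m)}=A(1/x,y)$, where $A$ is analytic at $(0,0)$, $A(0,0)=0$ and $\partial_yA(0,0)\ne0$. Put $H=A(0,\cdot)$.

O. Costin and R. D. Costin [2] treated nonresonant systems of any order. They showed that near an edge of its sector of decay a solution is approximated by $F_0(Cx^\alpha e^{-x})$, where $F_0$ solves a reduced equation. *If* $F_0$ has an isolated singularity, the solution has a nearly periodic array of singularities. This criterion gives nothing when $F_0$ is entire or its singularities are not isolated.

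O. Costin [1] proved that the arrays do occur, for all but at most one of the solutions decaying along $\mathbb R_+$, in two cases:

- $m=1$, and $H$ is meromorphic and nonlinear;
- $m=2$, $H$ has only isolated singularities, and $\int^\infty|\Phi(s)|^{-1/2}|ds|<\infty$ along a suitable path, where $\Phi(s)=\int_0^sH$.

The proofs integrate the reduced equation by quadratures. For $m=1$ and $A$ a nonlinear polynomial in $y$ with $A(z,0)\not\equiv0$, he also obtained infinitely many singularities when $H$ is linear, without locating them.

Arrays of poles have since been computed for particular Painlevé equations [3, 4, 5]. I know of no general existence theorem beyond [1, 2].

### 1.2. Setting

Let $m\ge1$, and consider

$$Ly:=y^{(m)}+\sum_{j=1}^{m-1}b_j(1/x)\,y^{(j)}=A(1/x,y),\tag{1}$$

where the $b_j$ are holomorphic in a disc $D$ centred at $0$. We assume the following.

**(H1)** $A$ is holomorphic in $(D\times\mathbb C)\setminus\Sigma$, where $\Sigma$ is a closed analytic curve, possibly empty or reducible, with $(0,0)\notin\Sigma$. Also $A(0,0)=0$.

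**(H2)** The roots $\lambda_1,\dots,\lambda_m$ of $\chi(\lambda)=\lambda^m+\sum b_j(0)\lambda^j-\partial_yA(0,0)$ are nonzero and have distinct arguments.

**(H3)** $\partial_y^2A\not\equiv0$.

Hypothesis (H1) allows poles and essential singularities in $y$, which may move with $x$. In [1] the global assumption is written only for $H$; see Example 2 on this point. For $y^{(m)}=A(1/x,y)$, hypothesis (H2) says only that $\partial_yA(0,0)\ne0$.

We work with large $|x|$ on the Riemann surface of $\log x$, and use the following terms.

- A direction $\theta$ is *antistokes* if $\operatorname{Re}(\lambda_je^{i\theta})=0$ for some $j$.
- A solution *decays in an open sector* if, in each closed subsector, it is holomorphic for large $|x|$ and tends to $0$ uniformly.
- A *singular point* of $y$ is a singular point on the circle of convergence of a power series obtained by continuing $y$.

Equation (1) has a unique formal solution $\hat y\in x^{-1}\mathbb C[[x^{-1}]]$.

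Write $A(z,y)=\sum_ka_k(z)y^k$. For $k\ge2$ let $a_k(z)=c_kz^{p_k}+\cdots$ with $c_k\neq0$, and put $p_k=\infty$ if $a_k\equiv0$. Define

$$\sigma=\inf_{k\ge2}\frac{p_k}{k-1}\in[0,\infty),\qquad N(w)=\sum_{k\ge2,\ p_k=\sigma(k-1)}c_kw^k .$$

Thus $N\not\equiv0$ exactly when the infimum is attained. This holds whenever $A$ is polynomial in $y$. It also holds whenever $H$ is nonlinear, and then $\sigma=0$ and $N(w)=H(w)-H'(0)w$.

### 1.3. Results

**Theorem 1.** *Assume (H1)–(H3). Let $y$ be a solution that tends to $0$ along a ray $\arg x=\theta_0$. Then either $y$ is holomorphic at $\infty$, or it has infinitely many singular points tending to $\infty$. More precisely:*

1. *Either $y$ decays in an open sector containing the ray, or the ray is antistokes and $y$ has singular points $x_n\to\infty$ with $\arg x_n\to\theta_0$.*
2. *In the first case, let $\theta_-<\arg x<\theta_+$ be the maximal such sector. If $y$ is not holomorphic at $\infty$, then $\theta_+-\theta_-\le3\pi$, both edges are antistokes, and both carry the singular points described in Theorem 2.*
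3. *Two solutions that decay in the same sector of opening greater than $\pi$ coincide. A decaying solution holomorphic at $\infty$ exists if and only if $\hat y$ converges, and it is then unique.*

In particular, with at most one exception, every solution decaying along $\mathbb R_+$ has infinitely many singular points in $|\arg x|<\pi/2+\varepsilon$ for every $\varepsilon>0$. An entire solution decaying along a ray is identically zero.

It suffices to describe the edge $\theta_+$, since complex conjugation exchanges the two edges. We show in §5 that exactly one root $\lambda$ has $\lambda e^{i\theta_+}\in-i\mathbb R_+$. Taking $-\lambda x$ as the new variable, we normalise to

$$\lambda_1=-1,\qquad\theta_+=\pi/2.\tag{2}$$

Let $\alpha$ be the number for which the linearisation of (1) at $\hat y$ has a formal solution $x^\alpha e^{-x}(1+O(1/x))$. The *model equation*

$$\chi(d/dt)\,g=N(g)\tag{3}$$

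has a unique solution $g(t)=F(e^{-t})$ with $F(\xi)=\xi+O(\xi^2)$ holomorphic near $0$ (see §5). Let $\varrho\le\infty$ be the radius of convergence of $F$.

**Theorem 2.** *In the situation of Theorem 1(2), normalised by (2), there is a constant $C\ne0$, depending on $y$, with the following properties. Put*

$$X_n=2\pi in+(\alpha-\sigma)\log(2\pi in)+\log C,\qquad w_n(t)=X_n^{-\sigma}y(X_n+t).$$

**(a)** *For every large $n$, $y$ has a singular point within $O(\log n)$ of $X_n$.*

**(b)** *If $N\not\equiv0$, then $\varrho<\infty$. For every singular point $\xi_s$ of $F$ on $|\xi|=\varrho$, isolated or not, $y$ has singular points*

$$x_n=2\pi in+(\alpha-\sigma)\log(2\pi in)+\log C-\log\xi_s+o(1),\qquad n\to+\infty.\tag{4}$$

**(c)** *If $\Sigma=\emptyset$, then on each compact subset of $\{|e^{-t}|<\varrho\}$ the functions $w_n$ are holomorphic for large $n$ and converge uniformly to $g$. In this sense the arrays (4) are the first singular points that $y$ meets.*

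The proof of (b) also gives arrays for singular points of $F$ on other sheets. Nonlinear dependence on the derivatives can be allowed as well.

**Theorem 3.** *Consider*

$$y^{(m)}+Q(1/x;y,y',\dots,y^{(m-1)})=A(1/x,y),$$

*where $Q$ is a polynomial of total degree at most $d$, $d\ge1$, with coefficients holomorphic in $D$ and $Q(0;0)=0$. Assume (H1), and assume (H2) for the characteristic polynomial of the linearisation at the origin. Suppose that $H$ is not a polynomial of degree $\le d$.*

*Then Theorems 1 and 2 hold, with decay meaning decay of $(y,\dots,y^{(m-1)})$, with $\sigma=0$, and with the model equation $g^{(m)}+Q(0;g,\dots,g^{(m-1)})=H(g)$. Conclusion (b) holds with no further condition.*

For $m\le2$ and a polynomial nonlinearity of degree $\ell$, [1] gives the leading behaviour $(x-x_s)^{-m/(\ell-1)}$. For general $m$ we prove that this exponent is correct as a two-sided bound. We do not claim that the singularities are algebraic.

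**Proposition 4.** *In (1), let $A$ be a polynomial of degree $\ell\ge2$ in $y$, and put $\nu=m/(\ell-1)$. Let $x_s$ be a singular point of a solution, with $|x_s|$ large. As $x\to x_s$ along the radius of the disc of convergence, $\max_{0\le j<m}|x-x_s|^{\nu+j}|y^{(j)}(x)|$ stays between two positive constants.*

### 1.4. What is new

- The order is arbitrary, and resonances are allowed. One such resonance is $1=e^{i\pi/3}+e^{-i\pi/3}$, for $y^{(6)}=y+\cdots$.
- For $m=2$, the integral condition of [1] is removed. It fails, for example, for $H(y)=y/(1+y)^3$.
- Singular points of $F$ produce arrays even when they are not isolated.
- The case of linear $H$ is treated in every order and for non-polynomial $A$. There the function $F_0$ of [1, 2] is entire, and the shift $-\sigma\log(2\pi in)$ in (4) goes beyond [1] even for $m=1$.
- The exceptional solution of [1] also has singular points, at the edges of its larger sector, unless $\hat y$ converges.

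The idea of matching with $F(Cx^\alpha e^{-x})$ is from [2]. Proving Schottky-type theorems by Nevanlinna theory is classical (see [6]), and so is excluding entire solutions by comparing degrees (see [7]). The averaging in §2 adapts H. Cartan's identity.

Throughout, $K$ and $c$ denote positive constants that may change from line to line.

## 2. A Schottky-type inequality

For holomorphic $u$ put $T(r,u)=\frac1{2\pi}\int_0^{2\pi}\log^+|u(re^{i\psi})|\,d\psi$. We use Hiong's form of the lemma on the logarithmic derivative [8, Ch. 4]. If $f$ is holomorphic in $|t|<R$ and $|f(0)|\ge1$, then for $0<r<s<R$,

$$\frac1{2\pi}\int_0^{2\pi}\log^+\Big|\frac{f^{(j)}}f(re^{i\psi})\Big|\,d\psi\le K_j\Big(1+\log^+T(s,f)+\log^+\frac1{s-r}+\log^+\frac1r+\log^+s\Big),\tag{5}$$

where $K_j$ depends only on $j$.

**Proposition 5.** *Let $m,d\ge1$. Let $B_0$ be holomorphic in a disc $\Delta$ and not a polynomial of degree $\le d$. There are $\varepsilon,K>0$, depending only on these data, with the following property.*

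*Let $u$ be holomorphic in $|t|<R$, and suppose that*

$$\Pi\big(t;u(t),\dots,u^{(m)}(t)\big)=B(t,u(t))\quad\text{whenever }u(t)\in\Delta .$$

*Here $\Pi$ is a polynomial of total degree $\le d$ whose coefficients are holomorphic in $|t|<R$ and bounded by $M\ge1$. The function $B$ is holomorphic on $\{|t|<R\}\times\Delta$, with $|B(t,w)-B_0(w)|<\varepsilon$. Then*

$$\log^+|u(t)|\le K\big(1+|\log R|+\log M+\log^+|u(0)|\big)\qquad(|t|\le R/4).$$

*Proof.* **Step 1: reduction.** Put $q=d+1$. Interpolate $B_0$ at $q$ distinct points of $\Delta$ by a polynomial $h$ of degree $\le d$. Since $B_0-h\not\equiv0$, adding a small nonzero constant to $h$ gives $B_0-h$ at least $q$ distinct simple zeros. Subtract $h$ from $B_0$, $B$ and $\Pi$; this changes $M$ by a bounded amount. We may therefore assume that $B_0$ has $q$ simple zeros.

Choose disjoint closed discs $\Delta_1,\dots,\Delta_q\subset\Delta$ centred at these zeros and containing no other zero. Choose $\varepsilon$ so that $|B_0|>2\varepsilon$ on their boundaries.

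By Rouché's theorem, for $|a|=\varepsilon$ the equation $B(t,w)=a$ has exactly one root $\omega_j(t,a)$ in the interior of $\Delta_j$. This root is holomorphic in $t$ and jointly continuous. By Cauchy's estimate, $B(t,\cdot)$ is Lipschitz on $\Delta_j$ with a uniform constant. Hence

$$|\omega_j(t,a)-\omega_j(t,a')|\ge c|a-a'|.\tag{6}$$

**Step 2: averaging.** Let $v(t)=\Pi(t;u,\dots,u^{(m)})$. For $|a|=\varepsilon$ with $a\ne v(0)$, put

$$\Phi_a(t)=\frac{v(t)-a}{\prod_{j=1}^q\big(u(t)-\omega_j(t,a)\big)} .$$

No factor of the denominator vanishes at $t=0$, and at most one vanishes at any given point. Near a zero of the $j$-th factor,

$$|v-a|=|B(t,u)-B(t,\omega_j)|\le K|u-\omega_j| .$$

So $\Phi_a$ is holomorphic in $|t|<R$, and for $0<r<R$,

$$\log|\Phi_a(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|\Phi_a(re^{i\psi})|\,d\psi.\tag{7}$$

Let $\langle\cdot\rangle$ denote the mean over $|a|=\varepsilon$. Uniformly in $w\in\mathbb C$ and in $t$,

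$$\langle\log|w-a|\rangle=\log^+|w|+O(1),\qquad\langle\log|w-\omega_j(t,a)|\rangle=\log^+|w|+O(1).\tag{8}$$

Indeed, the first mean equals $\log\max(|w|,\varepsilon)$. For the second, $\omega_j$ is bounded, so only the lower bound for bounded $w$ needs proof. Let $a_0$ minimise $|w-\omega_j(t,a)|$. By (6),

$$|w-\omega_j(t,a)|\ge\tfrac12|\omega_j(t,a)-\omega_j(t,a_0)|\ge\tfrac c2|a-a_0|,$$

and $\langle\log|a-a_0|\rangle=\log\varepsilon$. This proves (8).

Average (7) over $a$, using Fubini's theorem and (8), and discard the term $\log^+|v(0)|\ge0$. We get

$$q\,T(r,u)\le T(r,v)+q\log^+|u(0)|+K.\tag{9}$$

**Step 3: removing the derivatives.** Let $f=u$ if $|u(0)|\ge1$, and $f=u+2$ otherwise. Then $|f(0)|\ge1$, and

$$|v|\le KM\max(1,|f|)^d\prod_{j=1}^m\max\big(1,|f^{(j)}/f|\big)^d .$$

Put $\Gamma=1+|\log R|+\log M+\log^+|u(0)|$. Since $q-d=1$, (5) and (9) give, for $R/2\le r<s<R$,

$$T(r,u)\le K\Big(\Gamma+\log^+\frac1{s-r}+\log^+T(s,u)\Big)\le\frac12T(s,u)+K'\Big(\Gamma+\log^+\frac1{s-r}\Big).$$

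For $s_i=R(3/4-2^{-i-2})$ this yields $T(s_i,u)\le\frac12T(s_{i+1},u)+K(\Gamma+i)$. Since $T(s_i,u)\le T(3R/4,u)<\infty$, iteration gives $T(R/2,u)\le K\Gamma$.

Finally, Poisson's inequality gives $\log^+|u(t)|\le3T(R/2,u)$ for $|t|\le R/4$. ∎

## 3. The rescaled nonlinearity

We use two classical facts about analytic curves in a domain $U\subset\mathbb C^2$, due to Hartogs and Thullen [9, 10].

**(T1)** If a function is holomorphic off a curve, the points to which it does not extend holomorphically form a union of irreducible components of that curve.

**(T2)** Let $V_0$ be an irreducible curve in $U$, and let $V$ be a curve in $U\setminus V_0$ whose closure does not contain $V_0$. Then the closure of $V$ is a curve in $U$.

By (T1), we may assume that $A$ extends to no point of $\Sigma$. The following observation will be used repeatedly.

**(I)** *If a solution extends holomorphically to a disc on which $1/x\in D$, the extension satisfies (1) wherever $(1/x,y(x))\notin\Sigma$.*

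Indeed, the excluded points form a discrete set, so their complement in the disc is connected.

Put $\mathcal N(z,y)=A(z,y)-a_0(z)-a_1(z)y$. Choose $r_0<1$ so that $A$ is holomorphic near the closed bidisc of radius $r_0$. Cauchy's estimate and Schwarz's lemma give

$$|a_k(z)|\le Kr_0^{-k}\,(|z|/r_0)^{\sigma(k-1)}\qquad(k\ge2,\ |z|\le r_0).\tag{10}$$

Let $r_1=r_0^{1+\sigma}/4$. The series $\sum a_k(z)y^k$ converges in the domain

$$\Omega=\{|z|<r_0,\ |z|^\sigma|y|<2r_1\}.$$

Hence $\Omega\cap\Sigma=\emptyset$, and

$$|\partial_y^2A(z,y)|\le K|z|^\sigma\quad\text{on }\Omega.\tag{11}$$

For any sequence $X_n\to\infty$, the function $w_n(t)=X_n^{-\sigma}y(X_n+t)$ satisfies

$$w_n^{(m)}+\sum_jb_j(z)w_n^{(j)}-a_1(z)w_n-X_n^{-\sigma}a_0(z)=N_n(t,w_n),\tag{12}$$

where $z=1/(X_n+t)$ and $N_n(t,w)=X_n^{-\sigma}\mathcal N(z,X_n^\sigma w)$. The coefficients on the left converge, locally uniformly in $t$, to those of $\chi(d/dt)$.

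**Lemma 6.** *We have $N_n\to N$ uniformly for bounded $t$ and $|w|\le r_1$.*

*If $N\not\equiv0$ or $\Sigma=\emptyset$, then $N$ extends holomorphically to $\mathbb C\setminus E$, where $E$ is closed and discrete, and is empty when $\Sigma$ is. On each compact subset of $\mathbb C\times(\mathbb C\setminus E)$, $N_n$ is then defined for large $n$ and converges uniformly to $N$.*

*Proof.* The coefficient of $w^k$ in $N_n$ is $a_k(z)X_n^{\sigma(k-1)}$, which tends to the corresponding coefficient of $N$. Estimate (10) gives dominated convergence, and the first claim follows.

If $\Sigma=\emptyset$, the factor $Kr_0^{-k}$ in (10) can be replaced by $K_\rho\rho^{-k}$ for any $\rho>0$, and the same argument applies with $E=\emptyset$. If $\sigma=0$, take $E=\{w:(0,w)\in\Sigma\}$.

In the remaining case $\sigma=p/q$ with positive integers $p,q$. For $|\zeta|^q<r_0$, put

$$\tilde N(\zeta,w)=\zeta^p\mathcal N(\zeta^q,\zeta^{-p}w).$$

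By (10), $\tilde N$ is holomorphic for $|w|<2r_1$, including at $\zeta=0$, and $\tilde N(0,w)=N(w)$. For $\zeta\ne0$ it is holomorphic off the preimage $V$ of $\Sigma$, and $V$ avoids $|w|<2r_1$.

By (T2), $\overline V$ is a curve. It meets $\zeta=0$ in a closed discrete set $\{0\}\times E$. By (T1), applied in the complement of $\overline V$, the function $\tilde N$ extends across $\{0\}\times(\mathbb C\setminus E)$. Finally,

$$N_n(t,w)=\kappa_n^{-1}\tilde N\big((X_n+t)^{-1/q},\kappa_nw\big),\qquad\kappa_n=(1+t/X_n)^{-\sigma}\to1 .$$

This gives the convergence. ∎

**Lemma 7.** *There is $K_1>0$ such that the following holds for large $|x_0|$. Suppose a solution extends holomorphically to $|x-x_0|<R$, where $1\le R\le|x_0|/2$, and $|y(x_0)|\le|x_0|^{\sigma+1}$. Then $|y|\le|x_0|^{K_1}$ on $|x-x_0|\le R/4$.*

*Proof.* Let $p_*=\min_{k\ge2}p_k$ and write $\mathcal N(z,y)=z^{p_*}B(z,y)$. The function $B(0,\cdot)$ is $O(y^2)$ and not identically zero, so it is not affine. By (I),

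$$x^{p_*}\big(Ly-a_0(1/x)-a_1(1/x)y\big)=B(1/x,y)\quad\text{whenever }|y|<r_0/2 .$$

Apply Proposition 5 to $u(t)=y(x_0+t)$, with $d=1$, $B_0=B(0,\cdot)$ and $M=O(|x_0|^{p_*})$. ∎

## 4. The sector of decay

Put $Y=(y,\dots,y^{(m-1)})$ and write (1) as $Y'=f(1/x,Y)$. The matrix $J_0=\partial_Yf(0,0)$ has eigenvalues $\lambda_j$.

If $y\to0$ along a ray, then $Y\to0$ along it. This follows from (1) and the interpolation inequality $\|y^{(j)}\|\le\varepsilon\|y^{(m)}\|+K_\varepsilon\|y\|$, $j<m$, for sup norms on unit segments.

We use three classical theorems.

**(W)** [11, §§14, 33] For each $\theta$ there is a solution $Y_*$, with first component $y_*$, that is holomorphic for large $x$ in $|\arg x-\theta|\le1$ and is asymptotic there to the formal solution.

**(P)** (Perron; [12, Ch. IV]) If $u\not\equiv0$ solves $u'=(M+o(1))u$ on a half-line, with $M$ a constant matrix, then $r^{-1}\log|u(r)|$ converges to the real part of an eigenvalue of $M$.

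**(L)** (Levinson; [13, Thm. 1.3.1]) Consider $u'=(\operatorname{diag}(d_j(r))+R(r))u$ on a half-line, with $d_j$ continuous and $R$ integrable. Suppose each $\operatorname{Re}(d_i-d_j)$ is eventually $\ge0$ or eventually $\le0$. Then there is a fundamental system $(e_j+o(1))\exp\int^rd_j$.

Fix $\theta$ and $Y_*$. The difference $Z=Y-Y_*$ satisfies

$$Z'=J(x)Z+G(x,Z),\qquad J(x)=\partial_Yf(1/x,Y_*)=J_0+J_1/x+O(x^{-2}),$$

with $G(x,0)=0$. By (11),

$$|\partial_ZG(x,Z)|\le K|x|^{-\sigma}|Z|\qquad\text{for }|Z|\le c|x|^\sigma.\tag{13}$$

In particular, while $|Z|\le c$, the function $Z$ solves a linear system with a holomorphic matrix $J(x)+O(|Z|)$, and $|Z'|\le K_0|Z|$ for a fixed $K_0$.

The $\lambda_j$ are distinct. So there is $P(x)=P_0+P_1/x$, with $P_0$ invertible, such that

$$P^{-1}JP-P^{-1}P'=\operatorname{diag}(\lambda_j+\alpha_j/x)+O(x^{-2}).\tag{14}$$

We take the columns of $P_0$ to be $(1,\lambda_j,\dots,\lambda_j^{m-1})^T$.

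Gronwall's inequality along the arcs $|x|=r$ gives the following.

**(G)** *If $|\psi-\theta|\le1/2$ and $|Z(re^{i\psi})|\le e^{-(\kappa+o(1))r}$ with $\kappa>0$, then $y$ decays in $|\arg x-\psi|<\min(1/2,\kappa/K_0)$.*

**Proof of Theorem 1(1).** Take $\theta=\theta_0$. We may assume $Z\not\equiv0$. If the ray is not antistokes, then $Z$ is exponentially small on it by (P), and (G) applies.

Suppose that the ray is antistokes and that there are no singular points as in (1). Then for some $\eta\in(0,1/2)$, the radius of convergence of $y$ at $re^{i\theta_0}$ is at least $\eta r$ for all large $r$. Lemma 7 and Cauchy's estimate give $Z^{(k)}=O(r^{K_1-k})$ on the ray, for every $k$.

By Gronwall's inequality, $Z\to0$ uniformly within distance $1$ of the ray. The matrix of the linear system for $Z$ therefore tends to $J_0$ there, and its derivatives tend to $0$ on the ray. Thus $Z^{(k)}=(J_0^k+o(1))Z$ on the ray. Since $J_0$ is invertible, $Z$ decays faster than every power of $r$.

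By (14) and (L), on the ray we now have

$$P^{-1}Z=\sum_jC_je^{\lambda_jx}x^{\alpha_j}(e_j+o(1)).$$

Decay faster than every power forces $C_j=0$ unless $\operatorname{Re}(\lambda_je^{i\theta_0})<0$. So $Z$ is exponentially small, and (G) applies. ∎

**Proof of Theorem 1(3) and of the bound $3\pi$.** Let $\delta$ be the difference of two solutions that decay in a sector of opening greater than $\pi$. Choose a closed subsector of opening $\pi/\gamma$, with $\gamma<1$, whose bisector $\psi$ is not antistokes. By (P), $\delta$ is exponentially small on the bisector.

In the variable $\zeta=(xe^{-i\psi})^\gamma-\text{const}$, the function $\delta$ is bounded in $\operatorname{Re}\zeta\ge0$ and decays faster than every exponential on $\mathbb R_+$. Apply the Phragmén–Lindelöf theorem to $e^{a\zeta}\delta$, first in the two quadrants and then in the half-plane. This gives $|e^{a\zeta}\delta|\le\sup|\delta|$ for all $a>0$. Hence $\delta\equiv0$.

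A decaying solution that is holomorphic at $\infty$ has Taylor series $\hat y$. Conversely, if $\hat y$ converges, its sum is such a solution.

Finally, suppose $\theta_+-\theta_->3\pi$. Then $y(x)$ and $y(xe^{2\pi i})$ decay in a common sector of opening greater than $\pi$, so they coincide. Thus $y$ is single-valued and bounded near $\infty$, and hence holomorphic there. ∎

## 5. The solution near an edge

Suppose $\theta_+<\infty$, and take $\theta=\theta_+$ in §4. By maximality of the sector, $Z\not\equiv0$.

Let $\psi<\theta$ be close to $\theta$, so that $\psi$ is not antistokes. By (P), $r^{-1}\log|Z(re^{i\psi})|\to\operatorname{Re}(\lambda e^{i\psi})$ for some root $\lambda$. By (G) and maximality,

$$-K_0(\theta-\psi)\le\operatorname{Re}(\lambda e^{i\psi})<0 .$$

For $\psi$ close enough to $\theta$, this forces $\lambda e^{i\theta}\in-i\mathbb R_+$. So the edge is antistokes, and by (H2) there is only one such root.

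We now normalise as in (2), so that $\alpha_1=\alpha$ in (14). For all $\psi<\pi/2$ close to $\pi/2$,

$$|Z(re^{i\psi})|=e^{-(\cos\psi+o(1))r}.\tag{15}$$

**Proposition 8.** *There are $C\ne0$ and $t_0>0$ such that the following holds, with $X_n$ and $w_n$ as in Theorem 2. For large $n$, $y$ continues from its sector of decay to the points $X_n+t$ with $\operatorname{Re}t\ge t_0$ and $|t|\le\sqrt n$. There,*

$$c\,n^\sigma e^{-\operatorname{Re}t}\le|(y-y_*)(X_n+t)|\le K\,n^\sigma e^{-\operatorname{Re}t}.\tag{16}$$

*Moreover, $w_n\to g$ locally uniformly in $\operatorname{Re}t>t_0$.*

*Proof.* **Step 1: coordinates.** Put $\mu_j=\lambda_j+1$, so that $\mu_1=0$. By (H2), every index $j\ne1$ lies in one of the sets

$$I_-=\{j:\operatorname{Im}\lambda_j>0\},\qquad I_+=\{j:\operatorname{Im}\lambda_j<0\ \text{ or }\ \lambda_j>0\}.$$

Fix $\phi<\pi/2$ close to $\pi/2$, such that (15) holds for $\psi=\phi$, the numbers $\operatorname{Re}(\mu_je^{i\phi})$ are distinct, and

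$$\operatorname{Re}(\mu_je^{i\psi})<0\quad(j\in I_-,\ \phi\le\psi\le\pi/2),\qquad\operatorname{Re}(\mu_je^{i\phi})>0\quad(j\in I_+).\tag{17}$$

Let $\beta=\alpha-\sigma$. For large $x$ in the sector of $Y_*$, use the conformal coordinate $\tau=x-\beta\log x$. Define $W$ by

$$Z=x^\alpha e^{-x}P(x)W=x^\sigma e^{-\tau}P(x)W .$$

By (13) and (14),

$$\frac{dW}{d\tau}=\operatorname{diag}\Big(\frac{\mu_j+(\alpha_j-\alpha)/x}{1-\beta/x}\Big)W+\mathcal E(\tau,W).\tag{18}$$

Here $\mathcal E(\tau,0)=0$, and $|\partial_W\mathcal E|\le K(|\tau|^{-2}+|e^{-\tau}W|)$ for $|e^{-\tau}W|\le c$.

The first diagonal entry in (18) is exactly zero. We can therefore write $dW_j/d\tau=\mu_jW_j+\mathcal R_j(\tau,W)$, with $\mathcal R(\tau,0)=0$. For bounded $W$ and large $\operatorname{Re}\tau$,

$$|\partial_W\mathcal R_1|\le K(|\tau|^{-2}+e^{-\operatorname{Re}\tau}),\qquad|\partial_W\mathcal R_j|\le K(|\tau|^{-1}+e^{-\operatorname{Re}\tau}).\tag{19}$$

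**Step 2: the constant $C$.** On the ray $\arg\tau=\phi$ we have $x-\tau=O(\log|\tau|)$. Hence (15) and Gronwall's inequality give $|W|=e^{o(|\tau|)}$, as both an upper and a lower bound. Along this ray, (18) is thus a linear system whose matrix is diagonal up to an integrable term.

By (L), this system has one solution tending to $e_1$ and $m-1$ further solutions with distinct nonzero exponential rates. Since $W$ has rate zero,

$$W\to Ce_1\quad\text{along }\arg\tau=\phi,\qquad C\ne0 .$$

**Step 3: continuation up to the vertical direction.** Take $\tau_0$ far out on this ray, and let $W^0=W(\tau_0)$. Let

$$S=\{\tau_0+re^{i\psi}:r\ge0,\ \phi\le\psi\le\pi/2\}.$$

On $S$ consider the Lyapunov–Perron equations, with straight paths of integration:

$$\begin{aligned}
W_1(\tau)&=C-\int_\tau^{\tau+\infty e^{i\phi}}\mathcal R_1(s,W(s))\,ds,\\
W_j(\tau)&=-\int_\tau^{\tau+\infty e^{i\phi}}e^{\mu_j(\tau-s)}\mathcal R_j(s,W(s))\,ds&&(j\in I_+),\\
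W_j(\tau)&=e^{\mu_j(\tau-\tau_0)}W^0_j+\int_{\tau_0}^\tau e^{\mu_j(\tau-s)}\mathcal R_j(s,W(s))\,ds&&(j\in I_-).
\end{aligned}$$

Fix $\varepsilon>0$ so small that $|W-Ce_1|\le\varepsilon$ implies $|(P_0W)_1|\ge|C|/2$. Work with functions that are continuous on $S$, holomorphic inside, and satisfy $\sup_S|W-Ce_1|\le\varepsilon$.

By (17), the exponential kernels are bounded by $e^{-c|\tau-s|}$. By (19), the right-hand sides have Lipschitz constant $O(|\tau_0|^{-1}+e^{-\operatorname{Re}\tau_0})$, and the integrals obey the same bound. Also $W_j^0\to0$ as $\tau_0\to\infty$, for $j\neq1$. So for large $\tau_0$ the equations define a contraction of this ball.

The equations restrict to a contraction on the boundary ray $\tau_0+e^{i\phi}\mathbb R_+$. On that ray the original $W$ satisfies them, by Step 2 and variation of constants. The fixed point is therefore the continuation of $W$ to $S$. It satisfies

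$$|W-Ce_1|\le\varepsilon,\qquad|W_1-C|\le K(|\tau|^{-1}+e^{-\operatorname{Re}\tau})\quad\text{on }S.\tag{20}$$

Uniformly for $|t|\le\sqrt n$,

$$\tau(X_n+t)=2\pi in+\log C+t+o(1).$$

If $t_0$ is large, this point lies in $S$ for $\operatorname{Re}t\ge t_0$ and large $n$. Since $y-y_*=x^\sigma e^{-\tau}(PW)_1$, estimate (16) follows.

**Step 4: the limit.** Increase $t_0$ so that $|w_n|<r_1/2$ in the region just considered. Locally uniformly in $\operatorname{Re}t>t_0$,

$$(w_n,\dots,w_n^{(m-1)})=e^{-t}P_0W(\tau)/C+o(1).$$

So $(w_n)$ is a normal family. By (12) and Lemma 6, every limit $w$ solves (3).

Write $(w,\dots,w^{(m-1)})=e^{-t}P_0V(t)$. By (20), $V$ is bounded and $V_1=1+O(e^{-\operatorname{Re}t})$. Equation (3) becomes

$$V_j'=\mu_jV_j+\mathcal R_j^\infty(t,V),$$

where $\mathcal R^\infty$ is $2\pi i$-periodic in $t$, vanishes at $V=0$, and has Lipschitz constant $O(e^{-\operatorname{Re}t})$ on bounded sets.

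There is at most one solution $V$ with these properties. Indeed, any such solution satisfies

$$V_1(t)=1-\int_t^{t+\infty}\mathcal R_1^\infty\,ds,\qquad V_j(t)=-\int_t^{t+\infty e^{i\psi_j}}e^{\mu_j(t-s)}\mathcal R_j^\infty\,ds\quad(j\ne1).$$

Here $\psi_j=\phi$ for $j\in I_+$ and $\psi_j=-\pi/2$ for $j\in I_-$, so that $\operatorname{Re}(\mu_je^{i\psi_j})>0$. In the sup norm on $\operatorname{Re}t\ge t_1$, two such solutions therefore satisfy $\|V-\tilde V\|\le Ke^{-t_1}\|V-\tilde V\|$. Taking $t_1$ large shows that they coincide.

Hence the whole sequence $w_n$ converges, and $V(t+2\pi i)=V(t)$. So $V$ is a bounded holomorphic function of $\xi=e^{-t}$ near $\xi=0$. At $\xi=0$ the equation gives $\mu_jV_j=0$, so $V=e_1$ there. Thus $w=F(e^{-t})$ with $F(\xi)=\xi+O(\xi^2)$.

Finally, (3) determines the Taylor coefficients of such an $F$ recursively, because $\chi(-k)\ne0$ for $k\ge2$ by (H2). ∎

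## 6. Existence and location of the singular points

### Proof of Theorem 2(a)

Let $x_0=X_n+t_0$ and $R=\kappa\log n$, with a fixed $\kappa>2\pi K_1$. Suppose that $y$ extends holomorphically to $|x-x_0|<R$, and put $\delta=y-y_*$. By (16), $\log|\delta(x_0)|\ge\sigma\log n-O(1)$, and Lemma 7 applies.

Consider the circle $x=x_0+\frac R4e^{i\psi}$. On its left half, Lemma 7 gives $\log|\delta|\le K_1\log n+O(1)$. On its right half, (16) gives $\log|\delta|\le\sigma\log n-\frac R4\cos\psi+O(1)$. Since $\log|\delta|$ is subharmonic,

$$\sigma\log n\le\frac{K_1+\sigma}2\log n-\frac{\kappa}{4\pi}\log n+O(1).$$

This is false for large $n$. So the radius of convergence at $x_0$ is less than $\kappa\log n$.

This proves (a), and it completes the proof of Theorem 1. ∎

### Proof of Theorem 2(b)

Let $E$ be as in Lemma 6. The function $N$ is $O(w^2)$ and not identically zero, so it is not affine. Proposition 5 therefore applies with $d=1$, $B_0=N$ and $\Delta=\{|w|<r_1\}$.

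**$F$ is not entire.** Otherwise $g$ is entire and nonconstant. It satisfies (3) off the discrete set $g^{-1}(E)$, and in particular wherever $|g|<r_1$. Proposition 5 with $R\to\infty$ shows that $g$ has polynomial growth. But a nonconstant polynomial is not periodic. Hence $\varrho<\infty$.

**Singular points persist.** We prove the following more general statement.

> Let $\gamma:[0,1]\to\mathbb C$ be a path with $\operatorname{Re}\gamma(0)>t_0$. Suppose that $g$ continues along $\gamma|_{[0,1)}$ with values outside $E$, but does not continue along all of $\gamma$. Then $y$ has singular points $X_n+\gamma(1)+o(1)$.

Fix $\eta>0$. Choose $s_1<1$ such that $\gamma([s_1,1])$ lies in $|t-\gamma(1)|<\eta$. Put $t_1=\gamma(s_1)$ and $U=\{|t-t_1|<2\eta\}$.

By Proposition 8, Lemma 6 and continuous dependence for (12), $w_n$ continues along $\gamma|_{[0,s_1]}$ for large $n$, and $w_n\to g$ near $t_1$.

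Suppose that, along a subsequence, these germs extend holomorphically to $U$. By (I) and the fact that $\Omega\cap\Sigma=\emptyset$, the extensions satisfy (12) wherever $|w_n|<r_1$. By Lemma 6, Proposition 5 applies to them for large $n$, with $M$ bounded. It shows that if $w_n(t')$ is bounded and $\{|t-t'|<R\}\subset U$, then $w_n$ is uniformly bounded on $|t-t'|\le R/4$.

The set of points of $U$ at which the subsequence is bounded is thus open and closed in $U$, and it contains $t_1$. So the subsequence is locally uniformly bounded in $U$. By Vitali's theorem, the germ of $g$ at $t_1$ extends to $U$. Since $U\supset\gamma([s_1,1])$, this contradicts the choice of $\gamma$.

Hence, for all large $n$, the radius of convergence of $w_n$ at $t_1$ is less than $2\eta$. There is then a singular point within $3\eta$ of $\gamma(1)$. Since $\eta$ is arbitrary, the statement follows.

Now let $\xi_s$ be a singular point of $F$ on $|\xi|=\varrho$, and put $t_s=-\log\xi_s$. The set $g^{-1}(E)$ is countable in the half-plane $|e^{-t}|<\varrho$. So some segment from $\operatorname{Re}t>t_0$ to $t_s$ avoids it. Taking this segment as $\gamma$ gives (4). ∎

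### Proof of Theorem 2(c)

Here $E=\emptyset$, and $g$ solves (3) throughout the half-plane $|e^{-t}|<\varrho$. The claim follows from Proposition 8, Lemma 6 and continuous dependence for (12) on compact convex subsets of that half-plane. ∎

### Proof of Theorem 3

Set $\sigma=0$ and $E=\{w:(0,w)\in\Sigma\}$. Statement (I) is unchanged, and decay of $Y$ is now assumed. The special form of (1) was used in only three further ways.

1. It gave estimate (13) and the bound on $\mathcal R^\infty$. For $\sigma=0$, both hold for any holomorphic $f$.
2. It gave convergence of the translated equations to the model equation. For $\sigma=0$ this is immediate, locally uniformly where $w\notin E$.
3. It allowed the use of Proposition 5, in Lemma 7 and in the proof of Theorem 2(b). We now apply that proposition with the given $d$, with $\Pi=u^{(m)}+Q$, $B=A$, $B_0=H$ and $M$ bounded.

The rest of the proofs is unchanged. ∎

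### Proof of Proposition 4

Since $|x_s|$ is large, the leading coefficient $a_\ell(1/x)$ is bounded away from zero near $x_s$. For $x$ on the radius ending at $x_s$, the radius of convergence at $x$ is exactly $R=|x-x_s|$. We take $R$ small.

*Upper bound.* Let $s_0$ maximise $(R/2-|s-x|)^\nu|y(s)|$ over $|s-x|\le R/2$. Put $h=\frac12(R/2-|s_0-x|)$. Then $|y|\le2^\nu|y(s_0)|$ on $|s-s_0|\le h$. Cauchy's estimate and (1) give

$$|y(s_0)|^\ell\le K\big(1+h^{-m}|y(s_0)|\big),$$

so $|y(s_0)|\le Kh^{-\nu}$. By the choice of $s_0$, we get $|y|\le KR^{-\nu}$ on $|s-x|\le R/4$. Cauchy's estimate then gives $|y^{(j)}(x)|\le KR^{-\nu-j}$.

*Lower bound.* The function $v(t)=R^\nu y(x+Rt)$ satisfies

$$v^{(m)}+\sum_jR^{m-j}b_jv^{(j)}=\sum_{k=0}^\ell R^{(\ell-k)\nu}a_kv^k .$$

The coefficients are bounded on $|t|\le2$, and the term with $k=0$ tends to $0$ with $R$. If $R$ and all the $v^{(j)}(0)$, $j<m$, were sufficiently small, Gronwall's inequality would continue $v$ to $|t|<2$. But its radius of convergence is $1$. ∎

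## 7. Examples and sharpness

**Example 1: the shift $\sigma$.** For $y^{(m)}=(-1)^my+x^{-p}y^\ell$, with integers $p\ge0$ and $\ell\ge2$, we have $\hat y=0$, $\alpha=0$ and $\sigma=p/(\ell-1)$. Every nonzero solution decaying along a ray has infinitely many singular points. At an edge $\theta_+=\pi/2$ there are singular points

$$x_n=2\pi in-\frac p{\ell-1}\log(2\pi in)+\text{const}+o(1).$$

**Example 2: hypothesis (H1).** Single-valuedness is needed. The equation $y'=-(1+y)\log(1+y)$ has the entire solutions $\exp(Ce^{-x})-1$.

A condition on $H$ alone does not suffice for (4) either. Let

$$\Psi(z,\xi)=\frac\xi{1+\xi}+z\sum_{k\ge1}(2\xi)^{2^k},$$

and define $A$ near $(0,0)$ by $A(z,\Psi)=-z^2\Psi_z-\xi\Psi_\xi$. Then $H(y)=-y+y^2$ and $F(\xi)=\xi/(1+\xi)$. The solutions $\Psi(1/x,Ce^{-x})$ of $y'=A(1/x,y)$ have the natural boundary $|Ce^{-x}|=1/2$, so they never reach the array $Ce^{-x}=-1$. Some assumption for $z\neq0$ is thus implicit in [1].

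Suppose that $H$ is nonlinear and that $A$ is only known to be holomorphic in a neighbourhood $\mathcal U$ of $\{0\}\times(\mathbb C\setminus E)$, with $E$ closed and discrete. Our proofs still apply if continuation is understood as continuation *as a solution*, with $(1/x,y)\in\mathcal U$, because (I) then holds by definition.

**Example 3: the degree condition in Theorem 3 is sharp.** The equation $y''=y+(y+y')^2$ has $d=2$ and $H(y)=y+y^2$. It has the entire solutions $Ce^{-x}$.

**Example 4: no prescribed rate $o(\log n)$ is valid in Theorem 2(a).** Let $0<R_n=o(\log n)$. Choose $0<\varepsilon_k\le1/k!$ such that $\varepsilon_k(2e^{R_n})^k\le2^{-k}\sqrt n$ for all $n$. Consider

$$y'=-y+x^{-1}\sum_{k\ge2}\varepsilon_ky^k .$$

Here $\alpha=\sigma=0$, $N\equiv0$ and $F(\xi)=\xi$. Let $y\not\equiv0$ decay along $\mathbb R_+$. By (P) and Theorem 1, its upper edge is $\pi/2$.

Put $v(t)=e^ty(X_n+t)$. By Theorem 2(c), $v(0)\to1$. As long as $|v|\le2$ and $|t|\le R_n$, the equation gives $v'=O(e^{R_n}n^{-1/2})$. Since $R_ne^{R_n}n^{-1/2}\to0$, the solution is holomorphic in $|x-X_n|<R_n$ for all large $n$.

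## References

1. O. Costin, *Nonlinear Stokes phenomena in first or second order differential equations*, arXiv:math/0608303.
2. O. Costin and R. D. Costin, *On the formation of singularities of solutions of nonlinear differential systems in antistokes directions*, Invent. Math. 145 (2001), 425–485.
3. O. Costin, R. D. Costin and M. Huang, *Tronquée solutions of the Painlevé equation $P_I$*, arXiv:1310.5330.
4. X. Xia, *Tronquée solutions of the third and fourth Painlevé equations*, arXiv:1803.11230.
5. R. D. Costin, *Truncated solutions of Painlevé equation $P_V$*, arXiv:1804.11273.
6. D. Drasin, *Normal families and the Nevanlinna theory*, Acta Math. 122 (1969), 231–263.
7. I. Laine, *Nevanlinna Theory and Complex Differential Equations*, de Gruyter, 1993.
8. L. Yang, *Value Distribution Theory*, Springer, 1993.
9. P. Thullen, *Über die wesentlichen Singularitäten analytischer Funktionen und Flächen im Raume von $n$ komplexen Veränderlichen*, Math. Ann. 111 (1935), 137–157.
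10. R. Remmert and K. Stein, *Über die wesentlichen Singularitäten analytischer Mengen*, Math. Ann. 126 (1953), 263–306.
11. W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations*, Interscience, 1965.
12. W. A. Coppel, *Stability and Asymptotic Behavior of Differential Equations*, Heath, 1965.
13. M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems*, Oxford University Press, 1989.
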